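\documentclass[amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fp}{\mathrm{f.p.}\!}

\begin{document}

\title{Higher order caustics of Kerr black holes: four cusps and the number of images}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the cross-section of every Kerr caustic of sufficiently high order is a closed curve with exactly four ordinary cusps, which has no self-intersections once the azimuth is unwrapped. A single threshold order works for all nonzero spins, the extremal one included, for all off-axis observers at infinity, and for all sources outside any given radius $r_0>M$. We then count the images of order $m$ of a point source at any off-axis position. Below extremality their number is linear in $m$ up to a bounded error, with an explicit slope that does not depend on the source distance. For an extremal black hole the growth is linear, cubic or exponential, according to whether the smaller of the angles that source and observer make with the spin axis is below, at or above $\arcsin(\sqrt3-1)\simeq47^\circ$. We give the leading coefficient in each case. The threshold order is not computed, so the lowest orders are not covered.
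\end{abstract}

\maketitle

\section{Introduction}

Light from a source near a spinning black hole reaches a distant observer along infinitely many paths, which can be sorted by the number $m$ of inversions in their polar motion. Each order has its own caustic, where images appear and disappear in pairs. These surfaces therefore govern the multiplicity and the brightness of the echoes of any compact source, whether it emits light \cite{Zhou} or gravitational waves \cite{Huang}.

Rauch and Blandford \cite{RauBla} found numerically that the primary caustic has a four-cusped cross-section. The same shape was derived for distant sources by Sereno and De Luca \cite{SerDeL}, and for the higher orders, to second order in the spin, by Bozza, De Luca and Scarpetta \cite{BDS,BozSca}. In a numerical survey of the first few orders, Bozza \cite{Bozza} concluded that this shape never changes as the parameters vary. For an extremal black hole seen from the equator, he also fitted an exponential law to the length of the caustics and inferred an exponential growth of the number of images.

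Since then, Gralla and Lupsasca \cite{GL} have described highly bent rays at any subextremal spin in terms of three parameters of the spherical photon orbits. Feleppa, Bozza and de Graaf \cite{FBG} have located the caustics of extremal black holes in the quasi-equatorial approximation. Gonz\'alez-Moya, \"Ovg\"un and Saavedra \cite{GOS} have followed the conjugate points of equatorial rays through the near-extremal crossover. Huang {\it et al.} \cite{Huang} have computed the first two caustic surfaces. For equatorial sources, Zhu \cite{Zhu} has identified the caustics with the extrema of the azimuth along a one-parameter family of rays, and has observed numerically that the number of images grows linearly with the order.

Two questions remain. The first is whether the number of cusps really is four. A numerical survey samples finitely many orders, and a quasi-equatorial expansion sees only two of the cusps. We know of no proof at finite spin and source distance, for any order. The problem is an analogue of Jacobi's last geometric statement, which was proved for the first conjugate locus of an ellipsoid in Ref.~\cite{ItoKiy} and for all caustics by reflection in a circle in Ref.~\cite{BST}. The second question is how the number of images grows for a general source and observer.

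Here we settle the first question for all sufficiently large orders, uniformly up to extremal spin, and we determine the growth law in the second. Section II reduces the Jacobian of the lens mapping to one positive function. Section III proves the four-cusp theorem. Sections IV and V count the images, and Section VI gives the conclusions. The estimates on the geodesic integrals are proved in the appendix.

\section{Methodology}

We use Boyer-Lindquist coordinates and geometric units with $M=1$. The spin is $0<a\le1$, the horizon $r_h$ is the larger zero of $\Delta=r^2-2r+a^2$, and $\mu=\cos\vartheta$. The observer is at infinity, with $\phi_o=0$ and $|\mu_o|<1$. We fix $r_0>1$ and consider source radii $r_s\in(r_h,\infty]$ with $r_s\ge r_0$. In Sections II and III and in the appendix, the constants implied by $\lesssim$, $\asymp$ and $O$ depend on $r_0$ only.

Rays are traced backward from the observer. Let $J$ and $Q$ be the axial angular momentum and the Carter constant at unit energy. Every ray with more than one polar inversion can be labelled (Appendix \ref{Labels}) by
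\begin{equation}
J=c\,\ell,\qquad Q=(1-c^2)(\ell^2-a^2),\qquad |c|\le1,\quad \ell>a. \label{JQ}
\end{equation}
We put $j=ac$ and $E=1/(\ell-j)$, so that $E^{-2}=Q+(J-a)^2$. Let $\tau$ be the Mino time divided by $E$, and let $\Phi=-\phi$. The polar potential factorizes as $(1-c^2-\mu^2)(\ell^2-a^2+a^2\mu^2)$, and Carter's equations \cite{Car} become
\begin{align}
&\dot r^2=R=P^2-\Delta, && P=Eu-j,\qquad u=r^2+a^2-j^2, \label{rad}\\
&\mu=\sqrt{1-c^2}\,\sin\psi, && \dot\psi=\nu=\left[1+2jE-E^2(a^2-j^2)\cos^2\psi\right]^{1/2}, \label{pol}\\
&\dot\Phi=\frac{c\,\nu}{1-\mu^2}+\frac{aP}{\Delta}+g, && g=-aE+\frac{ajE^2}{1+jE+\nu}. \label{azi}
\end{align}
We write $\nu_+=\sqrt{1+2jE}$ for the value of $\nu$ at a polar inversion.

Equation (\ref{pol}) and the first term of Eq.~(\ref{azi}) describe a great circle with inclination $\arccos c$ and arc length $\psi$. The remaining terms rotate this circle about the spin axis, as in the familiar dragging of the nodes \cite{Wil}. The total rotation is
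\begin{equation}
\Lambda=\Lambda_r+\Lambda_\vartheta,\qquad
\Lambda_r=\int\frac{aP\,|dr|}{\Delta\sqrt R},\qquad
\Lambda_\vartheta=\int_{\psi_o}^{\psi_s}\frac{g\,d\psi}{\nu}.
\end{equation}
The ray reaches the source radius when
\begin{equation}
\Gamma\equiv\tau_r-\tau_\vartheta=0,\qquad
\tau_r=\int\frac{|dr|}{\sqrt R},\qquad
\tau_\vartheta=\int_{\psi_o}^{\psi_s}\frac{d\psi}{\nu}. \label{Gamma}
\end{equation}

Let $\chi=\psi_s-\psi_o$, and let $\eta$ be the initial bearing of the great circle, with $\eta=0$ in the prograde direction. Setting $p=\sqrt{1-c^2}\cos\psi$, we have
\begin{equation}
c=\sin\vartheta_o\cos\eta,\quad p_o=\sin\vartheta_o\sin\eta,\quad
\mu_s=\mu_o\cos\chi+p_o\sin\chi,\quad p_s=p_o\cos\chi-\mu_o\sin\chi. \label{circle}
\end{equation}
Up to signs, the two impact parameters are $\ell\cos\eta$ and $(\ell^2-a^2\sin^2\vartheta_o)^{1/2}\sin\eta$, so $(E,\eta)$ are regular coordinates in the observer's sky. The lens mapping sends a ray ending at $r_s$ to its endpoint on the sphere. We define the {\it critical curve of order $m$} as the set of its critical points with $(m-1)\pi<\chi\le m\pi$. Its image is the cross-section of the caustic of order $m$. We shall see that this agrees with the labelling by polar inversions.

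For large $\chi$, Eq.~(\ref{Gamma}) determines the radial path as a function of $(c,\psi_o,\psi_s)$, by Lemma \ref{L1} below. We denote the partial derivatives in these three variables by $\partial_c,\partial_o,\partial_s$. The radial path is unchanged by a common shift of the phases by $\pi$, so it is smooth in $(\chi,\eta)$ even when $\mu_o=0$.

At fixed $c$, the radial paths from infinity to $r_s$ form a one-parameter family. Let $\omega=d\Lambda/d\Gamma$ along this family, with the phases held fixed. Then
\begin{equation}
\partial_s\Lambda=f(\psi_s),\qquad \partial_o\Lambda=-f(\psi_o),\qquad f=(\omega+g)/\nu .
\end{equation}
Put $z=\tan\psi$. The derivative with respect to $c$ at fixed $\mu_o$ and $\mu_s$ is
\begin{equation}
\D=\partial_c+\frac{c}{1-c^2}\left(z_o\partial_o+z_s\partial_s\right).
\end{equation}
A ray with $m$ inversions and $p_op_s\ne0$ has, modulo $2\pi$,
\begin{equation}
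\Phi=m\pi+\arctan(cz_s)-\arctan(cz_o)+\Lambda. \label{Phi}
\end{equation}
We take this as the unwrapped azimuth. Since $\D\arctan(cz)=z/(1-c^2)$, we obtain the exact relation
\begin{equation}
\D\Phi=A\,(\zeta+t),\qquad \zeta=\frac{z_s-z_o}{1-c^2}=\frac{\sin\chi}{p_op_s}, \label{DPhi}
\end{equation}
where
\begin{equation}
A=1+cf(\pi/2)=\frac{1+c\,\omega}{\nu_+},\qquad
At=\partial_c\Lambda+c\left[H(\psi_s)-H(\psi_o)\right],\qquad
H(\psi)=\tan\psi\,\frac{f(\psi)-f(\pi/2)}{1-c^2}. \label{At}
\end{equation}
The function $H$ is smooth, because $f$ depends on $\psi$ only through $a^2(1-c^2)\cos^2\psi$. Equation (\ref{circle}) gives $\partial(c,\mu_s)/\partial(\chi,\eta)=p_op_s$, and hence
\begin{equation}
\frac{\partial(\Phi,\mu_s)}{\partial(\chi,\eta)}=A\left(\sin\chi+t\,p_op_s\right). \label{Jac}
\end{equation}
By continuity, this is the Jacobian of the mapping to the sphere everywhere, including the points where $p_op_s=0$.

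All the information we need about $t$ is in the following lemma, which is proved in the appendix.

\begin{lemma}\label{L1}
There is $\chi_0(r_0)$ such that, for $\chi\ge\chi_0$, Eq.~(\ref{Gamma}) has a unique solution, smooth in $(c,\psi_o,\psi_s)$, and $(\chi,\eta)$ are regular coordinates on the set of rays ending at $r_s$. Moreover $A>0$, and
\begin{equation}
t\gtrsim a^2\chi,\qquad |\partial_o\log t|+|\partial_s\log t|\lesssim\frac1\chi,\qquad
|\partial_c\log t|\lesssim\frac{t}{a\chi}. \label{est}
\end{equation}
If in addition $|j|\le1/2$, then $\partial_c\log t$ and its first derivatives are $O(a)$, the second derivatives of $\log t$ in the phases are $O(1)$, and $\partial_s(\zeta+t)>0$.
\end{lemma}

\section{Higher order caustics}

We use Whitney's terminology \cite{Whi}. Consider a critical point at which the Jacobian has nonzero gradient. It is a fold if the image of the critical curve has nonzero velocity there. It is an ordinary cusp if the velocity vanishes and the acceleration does not.

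\begin{theorem}\label{T1}
For every $r_0>1$ there is $m_0$ such that the following holds for all $m\ge m_0$, all $0<a\le1$, all $|\mu_o|<1$ and all $r_s\in(r_h,\infty]$ with $r_s\ge r_0$. The critical curve of order $m$ is one smooth closed curve, consisting of folds and exactly four ordinary cusps. Its image in the $(\Phi,\mu_s)$ plane is a simple closed curve. Two cusps lie exactly on the parallel $\mu_s=(-1)^m\mu_o$, and one lies on each side of it.
\end{theorem}

For $a<1$ we may choose $r_0=r_h$. The theorem then covers the whole caustic tube, from the horizon to infinity.

{\it Proof.} Put $\hat\mu=(-1)^m\mu_s$. Since $t>0$, a critical point with $p_op_s\ne0$ has $z_s<z_o$. If its ray has $n$ inversions, it follows that $(n-1)\pi<\chi<n\pi$. So its order equals its number of inversions.

We first study the rays with $m$ inversions, $p_o>0$ and $p_s\neq0$. They are parametrized by $(c,\hat\mu)$, with
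\begin{equation}
|c|<\sigma\equiv\min(\sin\vartheta_o,\sin\vartheta_s). \label{sigma}
\end{equation}
We call the set with a given $\hat\mu$ a {\it segment}. The condition $z_s<z_o$ is equivalent to $\hat\mu<\mu_o$. In this range we define
\begin{equation}
\Psi=\log|\zeta|-\log t,\qquad\text{so that}\qquad \D\Phi=At\,(1-e^\Psi). \label{Psi}
\end{equation}
At the ends of a segment at least one of $z_o$ and $z_s$ diverges, and if both do they have opposite signs. Thus $\Psi\to+\infty$ at both ends, locally uniformly in $\hat\mu$.

{\it Step 1: stationary points of $\Psi$.} From $\D z=cz(1+z^2)/(1-c^2)$ we find
\begin{gather}
(1-c^2)\,\D\Psi=cW-(1-c^2)\,\partial_c\log t, \label{DPsi}\\
W=Z^2-z_o\partial_o\log t-z_s\partial_s\log t,\qquad Z^2=3+z_o^2+z_oz_s+z_s^2 .
\end{gather}
Since $|z_o|,|z_s|\lesssim Z$, Eq.~(\ref{est}) gives $W=Z^2[1+O(1/m)]$.

Consider a point where $\Psi\ge0$ and $\D\Psi=0$. The first condition implies
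\begin{equation}
Z^2\ge3+\tfrac14(z_s-z_o)^2\ge3+\tfrac14(1-c^2)^2t^2\ge(1-c^2)\,t. \label{Zbig}
\end{equation}
The second gives $|c|Z^2\lesssim(1-c^2)t/(am)$, and therefore $|j|\lesssim1/m$. So the last part of Lemma \ref{L1} applies, and Eq.~(\ref{DPsi}) now yields
\begin{equation}
|c|Z^2\lesssim a,\qquad c^2\lesssim a|c|\lesssim 1/m .
\end{equation}
At this point, then, $\D\psi=O(a)$ and $\D z=O(aZ)$ at both ends of the ray. It follows that $c\,\D W=O(a|c|Z^2)=O(a^2)$, and that $\D[(1-c^2)\partial_c\log t]=O(a)$. Differentiating Eq.~(\ref{DPsi}), we get
\begin{equation}
(1-c^2)\,\D^2\Psi=W+O(a).
\end{equation}
By Eqs.~(\ref{est}) and (\ref{Zbig}), $W\gtrsim1+a^4m^2\ge a\sqrt m$. Hence $\D^2\Psi>0$ as soon as $m$ exceeds a threshold that depends on $r_0$ alone. In other words, every stationary point of $\Psi$ on a segment at which $\Psi\ge0$ is a nondegenerate minimum.

{\it Step 2: the polar cusps.} By Step 1, $\Psi$ is strictly negative between any two of its zeros on a segment. Let $\Psi_{\min}(\hat\mu)$ be its minimum on the segment, a continuous function of $\hat\mu$. The segment contains no zero if $\Psi_{\min}>0$, one double zero if $\Psi_{\min}=0$, and two simple zeros $c_-<c_+$ if $\Psi_{\min}<0$. By Eq.~(\ref{Psi}), simple zeros are folds.

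At a double zero we have $|j|\le1/2$, so $\partial_s(\zeta+t)>0$, which means $\partial\Psi/\partial\hat\mu<0$. Together with $\D^2\Psi>0$, this makes the point an ordinary cusp. It also shows that $\Psi_{\min}$ crosses zero downward wherever it vanishes.

As $\hat\mu\to-1$ we have $z_s\to-\infty$ with $z_o$ bounded, so $\Psi_{\min}\to+\infty$. As $\hat\mu\to\mu_o$ we have $\Psi\to-\infty$ at each fixed $c$. Therefore $\Psi_{\min}$ has exactly one zero $\hat\mu_*$.

The critical points with $p_o>0$ thus form one smooth arc. It consists of the two graphs $c_\pm(\hat\mu)$ over $\hat\mu_*<\hat\mu<\mu_o$, joined at a single cusp, and $c_\pm\to\pm\sin\vartheta_o$ as $\hat\mu\to\mu_o$. The arc is mapped injectively, because $\D\Phi>0$ between $c_-$ and $c_+$. Reflection in the equator shows that the critical points with $p_o<0$ form a second such arc, which is mapped into $\hat\mu>\mu_o$.

{\it Step 3: the lateral cusps.} If $p_op_s=0$ at a critical point, then $\sin\chi=0$ by Eq.~(\ref{Jac}), and so $p_o=p_s=0$. At order $m$ this leaves the two points $\chi=m\pi$, $\eta=0,\pi$. The Jacobian has a nonzero $\chi$-derivative there. Near each point, the critical set is therefore a single smooth curve parametrized by $p_o$, on which, to leading order,
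\begin{equation}
\chi-m\pi\simeq-t\,p_o^2,\qquad \hat\mu-\mu_o\simeq-t\,p_o^3,\qquad \partial\hat\mu/\partial\chi\simeq p_o .
\end{equation}
At the two points themselves, $\partial\Phi/\partial\chi=1/c+f(\pi/2)=A/c\ne0$. On the critical curve we have $(\partial\hat\mu/\partial\chi)\,d\Phi=(\partial\Phi/\partial\chi)\,d\hat\mu$, whence
\begin{equation}
\Phi-\Phi|_{p_o=0}\simeq-\frac{3At}{2c}\,p_o^2 .
\end{equation}
Both points are ordinary cusps.

The same expansion at $\chi=(m-1)\pi$ shows that the critical points near it have $\chi\le(m-1)\pi$, so our two arcs cannot end there. They end at the two cusps just found and form one smooth closed curve with them. The azimuth (\ref{Phi}) is continuous along this curve, since the difference of the arctangents tends to zero with $\chi-m\pi$. The two arcs are mapped to opposite sides of $\hat\mu=\mu_o$, and the two lateral cusps have different azimuths because $\D\Phi=At>0$ on that parallel. Hence the image is a simple closed curve. \hfill$\square$

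\section{Number of images}

Now fix the spin, the observer and a source off the axis. In this section and the next, implied constants may depend on them. Let $N_m$ be the number of rays from source to observer with $m$ polar inversions. Rays confined to the equatorial plane have no inversions and are not counted. Let $\sigma$ be as in Eq.~(\ref{sigma}), and put
\begin{equation}
c_*=\sqrt3-1 .
\end{equation}

If $a<1$, or if $a=1$ and $c<c_*$, there is exactly one spherical photon orbit outside the horizon with label $c$. Let $\delta(c)-\pi$ be the rotation $\Lambda$ that it accumulates while $\psi$ increases by $\pi$. Then $\delta$ is the azimuthal advance computed by Teo \cite{Teo}, in the continuous version of Ref.~\cite{GL}. The appendix proves the following.

\begin{lemma}\label{L2}
Wherever $\delta$ is defined, $\delta'(c)>0$. On compact sets of such $c$ we have $\Lambda=(\delta/\pi-1)\chi+O(1)$ and $A=O(1)$. For $a=1$ and all $c$ we have $A\lesssim1+\Lambda_r$.
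\end{lemma}

\begin{theorem}\label{T2}
If $a<1$, or if $a=1$ and $\sigma<c_*$, then
\begin{equation}
N_m=\frac{\delta(\sigma)-\delta(-\sigma)}{\pi}\,m+O(1). \label{linear}
\end{equation}
The slope is strictly positive and does not depend on $r_s$.
\end{theorem}

{\it Proof.} As in Ref.~\cite{Zhu}, we count the windings of the azimuth along the rays that end on the parallel of the source. Apart from boundedly many rays with an inversion at an endpoint, those with $m$ inversions form two segments, one for each sign of $p_o$. By Section III, $\Phi$ has at most three intervals of monotonicity on each. Hence
\begin{equation}
N_m=\frac1{2\pi}\sum_{\rm segments}\left[\Phi(\sigma)-\Phi(-\sigma)+2V\right]+O(1), \label{count}
\end{equation}
where $\Phi(\pm\sigma)$ are the values at the ends of the segment and $V$ is the total decrease of $\Phi$ along it. By Eq.~(\ref{DPhi}),
\begin{equation}
V\le\int_{|\zeta|>t}A|\zeta|\,dc . \label{V}
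\end{equation}
On a segment, $\zeta$ has a fixed sign and is the derivative of the difference of arctangents in Eq.~(\ref{Phi}), so $\int|\zeta|\,dc\le2\pi$. Lemma \ref{L2} then gives $V=O(1)$ and $\Phi(\pm\sigma)=m\,\delta(\pm\sigma)+O(1)$. \hfill$\square$

The proof also gives the limiting shape of the caustic. Since $V=O(1)$, its two edges on the parallel of the source lie at $\Phi=m\,\delta(\pm\sigma)+O(1)$.

For $\sigma=1$ the slope is elementary. The circular photon orbits, with radii $\rho_\pm$, have $j=\sqrt\rho\,(3-\rho)/2$ and $E=\rho^{-3/2}$, which gives
\begin{equation}
\frac{\delta(1)-\delta(-1)}{\pi}=\frac2{\sqrt3}\left(\frac{\sqrt{\rho_+}}{\rho_+-1}+\frac{\sqrt{\rho_-}}{\rho_--1}\right)-2 .
\end{equation}
At small spin this reduces to $5a^2/9$, in agreement with the leading half-width $5\pi ma^2/18$ of the perturbative caustics \cite{BDS,Bozza}. For $a=0.99$ it is about $6.2$. For comparison, Table I of Ref.~\cite{Zhu} lists 11, 17, 23 and 29 images at consecutive orders for this spin and a nearly equatorial observer.

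\section{Extremal Kerr black holes}

It remains to treat $a=1$ with $\sigma\ge c_*$. The angle $\arcsin c_*\simeq47^\circ$ is known as the inclination at which the extremal shadow acquires a straight edge \cite{GLS}. We define
\begin{gather}
k=\frac{2-\sigma^2}{\sigma},\qquad \kappa=\sqrt{4-k^2},\qquad
C(x)=2+\frac{\kappa^2+\kappa\sqrt{x^2+4x+\kappa^2}}{x},\\
\mathcal T(\psi)=\int_0^\psi\frac{d\psi'}{\sqrt{4\sigma^{-2}-1+(1-\sigma^2)\sin^2\psi'}},\qquad
\varpi=\int_1^\infty\frac{dx}{\sqrt{x^3-x}}\simeq2.622 .
\end{gather}
Note that $C(\infty)=2+\kappa$. Let $\alpha_o,\alpha_s\in[-\pi/2,\pi/2]$ be given by $\mu_{o,s}=\sqrt{1-\sigma^2}\sin\alpha_{o,s}$, both being zero if $\sigma=1$. Finally, put $\mathcal T_m=(-1)^m\mathcal T(\alpha_s)-\mathcal T(\alpha_o)$.

\begin{theorem}\label{T3}
Let $a=1$ and $m\to\infty$. If $\sigma=c_*$, then
\begin{equation}
N_m\sim\frac{2\,\mathcal T(\pi)^3}{\varpi^4}\,m^3 . \label{cubic}
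\end{equation}
If $\sigma>c_*$, then
\begin{equation}
N_m\sim\frac{k\sqrt{C(\infty)\,C(r_s-1)}}{2\pi\kappa^3}\,
\cosh\!\left(\frac{\kappa\mathcal T_m}{2}\right)\exp\!\left(\frac{\kappa\,\mathcal T(\pi)}{2}\,m\right). \label{expo}
\end{equation}
\end{theorem}

{\it Proof.} We first compute $\Phi(\sigma)$. Put $c=\sigma$, $x=r-1$ and $\varepsilon=J-2$, so that $1/E=k+\varepsilon/\sigma$ and
\begin{equation}
P/E=x^2+2x-\varepsilon,\qquad R/E^2=(x^2+2x-\varepsilon)^2-(k+\varepsilon/\sigma)^2x^2 .
\end{equation}
By Appendix \ref{Throat}, the ray has a radial turning point, and $\varepsilon\to0^+$ as $m\to\infty$. Since $\ell\to2/\sigma$, the polar motion gives, on the two segments,
\begin{equation}
E\tau=m\,\mathcal T(\pi)\pm\mathcal T_m+O(m\varepsilon). \label{mino}
\end{equation}

Suppose $\sigma>c_*$, so that $k<2$. We split each radial leg at $x=\sqrt\varepsilon$. In the inner part, $R/E^2=\kappa^2(x-x_3)(x-x_4)$ up to a relative error $O(\sqrt\varepsilon)$, where the roots are $x_{3,4}=\varepsilon/(2\pm k)+O(\varepsilon^2)$. In the outer part, $R/E^2=x^2(x^2+4x+\kappa^2)$ with the same relative error, and the corresponding primitive of $E/\sqrt R$ is $-\kappa^{-1}\log C(x)$. A leg ending at $x$ therefore lasts a Mino time
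\begin{equation}
\frac1\kappa\log\frac{2\kappa^2}{k\sqrt\varepsilon}+\frac1\kappa\log\frac{2\kappa^2}{\sqrt\varepsilon\,C(x)}+o(1).
\end{equation}
Adding the two legs, we find $1/\varepsilon\sim k\sqrt{C(\infty)C(r_s-1)}\,e^{\kappa E\tau/2}/(4\kappa^4)$. In $\Lambda_r$ we substitute $F=2-\varepsilon/x$ and obtain
\begin{equation}
\varepsilon\Lambda_r\to2\int_k^2\frac{F\,dF}{\sqrt{F^2-k^2}}=2\kappa .
\end{equation}
Since $\Phi=\Lambda_r+O(m)$, it follows that
\begin{equation}
\Phi(\sigma)\sim\frac{k\sqrt{C(\infty)C(r_s-1)}}{2\kappa^3}\,e^{\kappa E\tau/2}. \label{Phiexp}
\end{equation}

Suppose instead $\sigma=c_*$, so that $k=2$. With $x=\sqrt\varepsilon\,\hat x$ we have $R/E^2\sim4\varepsilon^{3/2}(\hat x^3-\hat x)$. Therefore
\begin{equation}
E\tau\sim\varpi\,\varepsilon^{-1/4},\qquad
\Lambda_r\sim2\varepsilon^{-3/4}\int_1^\infty\frac{d\hat x}{\hat x\sqrt{\hat x^3-\hat x}}=\frac{2\pi}{\varpi}\,\varepsilon^{-3/4}.
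\end{equation}
In the last step we used that the two integrals are the beta functions $\frac12\mathrm B(\frac14,\frac12)$ and $\frac12\mathrm B(\frac34,\frac12)$, whose product is $\pi$. Hence
\begin{equation}
\Phi(\sigma)\sim2\pi(E\tau)^3/\varpi^4. \label{Phicub}
\end{equation}

In both cases $\Phi(\sigma)\gg m$, whereas $\Phi(-\sigma)=O(m)$ by Lemma \ref{L2}. It remains to bound $V$. The integrable function $\zeta$ depends on $m$ only through its parity, while $t\gtrsim m$. So the integral of $|\zeta|$ over the set $|\zeta|>t$ tends to zero. Equation (\ref{V}) and the bound $A\lesssim1+\Lambda_r$ then give $V=o(\max\Phi+m)$. As $\max\Phi\le\Phi(\sigma)+V$, we conclude that $V=o(\Phi(\sigma))$. Inserting Eqs.~(\ref{mino}), (\ref{Phiexp}) and (\ref{Phicub}) in Eq.~(\ref{count}) proves the theorem. \hfill$\square$

For $\sigma=1$ and $r_s=\infty$, Eq.~(\ref{Phiexp}) places the prograde cusp at
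\begin{equation}
\Phi\sim\frac{2+\sqrt3}{6\sqrt3}\,e^{m\pi/2}\simeq0.359\,e^{1.571m}.
\end{equation}
This special case agrees with the term $0.36\exp(1.57m)$ fitted in Ref.~\cite{Bozza} and with the equatorial results of Refs.~\cite{FBG,GOS}. Theorems \ref{T2} and \ref{T3} show that exponential growth persists to all orders only when the spin is exactly extremal and both source and observer are farther than $\arcsin c_*$ from the axis.

\section{Conclusions}

We have proved that all Kerr caustics beyond a finite order have the four-cusped cross-section seen in numerical work, with no swallowtail or butterfly transitions. The threshold is uniform in the inclination and in the spin, up to and including extremality. We have also found the asymptotic number of images for every spin and every off-axis source and observer. At extremal spin it passes from linear to exponential growth through a cubic law at the critical inclination.

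The result falls short of the full claim of Ref.~\cite{Bozza} in two respects. The threshold $m_0$ comes from compactness arguments and we have not evaluated it, so the lowest orders still rest on numerical and perturbative evidence. In addition, we have not shown that $m_0$ stays bounded when $a$ and $r_s$ tend to $M$ together. Equations (\ref{DPhi}) and (\ref{DPsi}) are exact, so sharper bounds on the single function $t$ are a natural route to both problems.

\appendix
\section{From the geodesic integrals to Lemmas \ref{L1} and \ref{L2}}

Section \ref{Labels} locates the rays of high order, and Section \ref{Angular} treats the angular integrals. Sections \ref{Saddle} and \ref{Throat} treat the radial integrals, first away from the near-extremal throat and then inside it. The symbol f.p.\ denotes the Hadamard finite part, which arises when an integral is differentiated across a simple turning point.

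\subsection{Nearly trapped rays}\label{Labels}

In the usual Mino time, the polar and radial potentials are
\begin{equation}
Q+(a^2-J^2-Q)\mu^2-a^2\mu^4,\qquad r^4+(a^2-J^2-Q)r^2+2[Q+(J-a)^2]r-a^2Q .
\end{equation}
If $J^2+Q\le a^2$, the second is at least $r^4$ for $r\ge1$, so the ray lasts a Mino time of at most 1. By Sturm comparison, isolated zeros of the polar velocity are at least $\pi/\sqrt6$ apart, so there is at most one inversion. If $J^2+Q>a^2$, then $Q\ge0$. As a polynomial in $\mu^2$, the first potential then has one root $1-c^2\in[0,1]$ and one negative root $1-\ell^2/a^2$. This gives Eq.~(\ref{JQ}).

On a ray coming from infinity $P\ge\sqrt\Delta$, and
\begin{equation}
P-\sqrt\Delta=u\,(E-\mathcal E),\qquad \mathcal E(r)=(j+\sqrt\Delta)/u .
\end{equation}
The left side is strictly convex in $r$. Hence $\mathcal E$ attains its maximum $E_c$ on $[r_h,\infty)$ at a unique radius $\rho$, and this maximum is nondegenerate if $\rho>r_h$. Both $E_c$ and $\rho$ are continuous on the compact triangle $|j|\le a\le1$.

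For $a<1$ we have $\mathcal E'(r_h)=+\infty$, so $\rho>r_h$. For $a=1$, $\mathcal E'(1)$ has the sign of $2-2c-c^2$. Thus $\rho=r_h$ exactly when $a=1$ and $c\ge c_*$, and in that case $E_c=c/(2-c^2)\le1$. Otherwise $\rho$ is the radius of the spherical photon orbit.

The inequality $u-(a-j)(j+r)\ge(r-a)^2+a^2$ shows that $(a-j)E_c<1$, which is the condition $\ell>a$. By compactness, $\nu\asymp1$ and $\tau_\vartheta\asymp\chi$ when $E$ is near $E_c$.

Large $\chi$ forces $E-E_c\to0$, uniformly. Indeed, if $E$ exceeds $E_c$ by a fixed amount, then $R\gtrsim E^2r^4$ and $\nu\lesssim E$. If $E$ is below $E_c$ by a fixed amount, the turning point is simple. It remains simple as $E\to0$, where rescaling $r$ by $1/E$ gives flat space. In both cases $\chi$ is bounded.

\subsection{Angular integrals}\label{Angular}

Put $y=a\mu$ and $\Pi(y)=P(iy)$. Then
\begin{equation}
\dot y^2=Y=a^2-y^2-\Pi^2=(a^2-j^2)\,\nu^2\cos^2\psi,\qquad
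\dot\Phi=\frac{aP}{\Delta}-\frac{a\Pi}{a^2-y^2}. \label{Y}
\end{equation}
The basic inequality is that, for any real $\bar r$,
\begin{equation}
\fp\int_0^\pi\frac{(\bar r^2+y^2)^2}{Y}\frac{d\psi}{\nu}
=-\frac1{E^2}\int_0^\pi(4x-3x^2)\sin^2\psi\,\frac{d\psi}{\nu}
\ge-\frac{2}{3E^2}\int_0^\pi\frac{d\psi}{\nu}, \label{polar}
\end{equation}
where $x=E^2(\bar r^2+y^2)/\nu^2$. The equality is an integration by parts against $\tan\psi$, using $d\nu^2/dy^2=E^2$. For the inequality, note that $4x-3x^2\le4/3$. Also, $1/\nu$ decreases with $\sin^2\psi$, so the weighted mean of $\sin^2\psi$ is at most $1/2$.

Now consider the spherical orbits. Put $P_0=P(\rho)=\sqrt{\Delta(\rho)}$ and $G=R''(\rho)/2>0$. The polynomial $R$ has no cubic term and $R(0)\le0$. Therefore $R=E^2(r-\rho)^2(r^2+2\rho r+\text{const})$ with a nonpositive constant, which gives
\begin{equation}
G\le3E^2\rho^2. \label{G}
\end{equation}
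Let $\partial$ be the derivative with respect to $c$ along this family. Differentiating the conditions for a double zero of $P-\sqrt\Delta$, we find
\begin{equation}
\partial P=(r^2-\rho^2)\,\partial E,\qquad \partial E=\frac{a\nu_+^2}{u(\rho)},\qquad
\partial\rho=-\frac{2\rho P_0}{G}\,\partial E,\qquad
\partial\frac1{P_0}=\frac{4E\rho^2}{GP_0}\,\partial E .
\end{equation}
Let $\Phi_0$ be the azimuth along the orbit, so that $d\Phi_0/|dy|=a[1/P_0-\Pi/(a^2-y^2)]/\sqrt Y$. We differentiate this expression at fixed $y$ and use $\Pi-P_0=-E(\rho^2+y^2)$. The result is
\begin{equation}
\partial_s\D\Phi_0=\frac{\mathcal N}{\nu}\left[\frac{4\rho^2}{G}+\frac{(\rho^2+y^2)^2}{Y}\right],\qquad
\mathcal N=\frac{a^2E\nu_+^2}{P_0\,u(\rho)}, \label{mono}
\end{equation}
evaluated at $\psi=\psi_s$. The increment of $\D\Phi_0$ over half an oscillation is $\delta'(c)$. Equations (\ref{polar}) and (\ref{G}) thus give
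\begin{equation}
\delta'(c)\ge\frac{2\mathcal N}{3E^2}\int_0^\pi\frac{d\psi}{\nu}>0. \label{twist}
\end{equation}

\subsection{Radial integrals away from the throat}\label{Saddle}

Let $\epsilon_0>0$, and suppose $\rho\ge1+\epsilon_0$. This defines a compact set of $(a,j)$ on which $\rho>r_h$, so we can work locally in $(a,j)$. The constants depend on $\epsilon_0$, which for Lemma \ref{L1} will be fixed in terms of $r_0$ in Section \ref{Throat}. The leading asymptotics are those of the strong deflection limit \cite{BozSca,GL}, but we need them together with their derivatives.

Choose a short interval of radii around $\rho$ on which $E_c-\mathcal E=w^2$ defines a smooth coordinate $w$. With $\varepsilon=E_c-E$ we have $R=(w^2-\varepsilon)\,u\,(P+\sqrt\Delta)$. A smooth positive rescaling of $d\tau$ therefore gives a time $\lambda$ in which $(dw/d\lambda)^2=w^2-\varepsilon$ and $d^2w/d\lambda^2=w$.

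The ray enters the interval at its outer end $w_1$. Its last point $w_2$ in the interval is the point nearest to $r_s$. If the passage lasts a time $\lambda_1$, then
\begin{equation}
w=\frac{w_1\sinh(\lambda_1-\lambda)+w_2\sinh\lambda}{\sinh\lambda_1},\qquad
\varepsilon=\frac{2w_1w_2\cosh\lambda_1-w_1^2-w_2^2}{\sinh^2\lambda_1}.
\end{equation}
Thus each large $\lambda_1$ gives exactly one radial path, which depends smoothly on $(\lambda_1,j)$ whether or not it has a turning point.

For $\lambda\le\lambda_1/2$ we have $w=w_1e^{-\lambda}+O(e^{-\lambda_1/2})$, and similarly on the second half. So for any smooth $F(w,\varepsilon,j)$, with $F_0=F|_{\varepsilon=0}$,
\begin{equation}
\int_0^{\lambda_1}F\,d\lambda=F_0(0)\lambda_1+\sum_{i=1,2}\int_0^{w_i}\frac{F_0(w)-F_0(0)}{w}\,dw+O(e^{-\lambda_1/3}).
\end{equation}
The remainder obeys the same bound after differentiation in $\lambda_1$ and $j$.

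The parts of the path outside the interval contribute smooth functions of $(E,j)$ to $\tau_r$ and $\Lambda_r/a$, with derivatives bounded uniformly in $r_s$. Near the horizon this follows from
\begin{equation}
\frac{P}{\Delta\sqrt R}=\frac1\Delta+\frac{1}{\sqrt R\,(P+\sqrt R)},
\end{equation}
in which the first term is the same for all rays.

We can now use $\tau_r$ in place of $\lambda_1$ as the parameter. Since $d\tau_\vartheta/d\tau_r$ is exponentially small, $\Gamma=0$ has a unique and regular solution. On it,
\begin{equation}
E=E_c+\mathcal O,\qquad \omega=\frac a{P_0}+a\,\mathcal O,\qquad
\Lambda=\int_{\psi_o}^{\psi_s}\left.\frac{a/P_0+g}{\nu}\right|_{E_c}d\psi+aD(j)+a\,\mathcal O .
\end{equation}
Here $D$ has bounded derivatives, and $\mathcal O$ stands for terms that are exponentially small in $\chi$ together with their derivatives in $(j,\psi_o,\psi_s)$. In particular,
\begin{equation}
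A=A_0+\mathcal O,\qquad A_0=\frac{E_c\,u(\rho)}{P_0\nu_+}\asymp1 .
\end{equation}
Since $\epsilon_0$ is arbitrary here, this proves the second statement of Lemma \ref{L2}.

The quantities $\Lambda/a$ and $cH/a^2$ are smooth functions of $j$, uniformly as $a\to0$, and $\partial_c=a\,\partial_j$. Equation (\ref{At}) therefore gives
\begin{equation}
t=a^2\left[\chi\,\theta(j)+O(1)\right],\qquad \theta=\frac{\delta'(c)}{\pi a^2A_0},
\end{equation}
where $\theta$ and the remainder have bounded derivatives in $(j,\psi_o,\psi_s)$. By Eq.~(\ref{twist}), $\theta\asymp1$. All the bounds on $t$ and $\log t$ in Lemma \ref{L1} follow. Finally, $\partial_s(\zeta+t)=A_0^{-1}\partial_s\D\Phi_0+a^2\mathcal O$, which is positive because the right side of Eq.~(\ref{mono}) is $\gtrsim a^2$.

\subsection{Radial integrals in the throat}\label{Throat}

Now suppose $\rho<1+\epsilon_0$, where $\epsilon_0$ is small and $1+4\epsilon_0<r_0$. We write $o(1)$ for quantities that can be made small by choosing first $\epsilon_0$ and then $\chi_0$. By Section \ref{Labels}, $a=1-o(1)$, $j\ge c_*-o(1)>1/2$ and $E\le1+o(1)$. So the last part of Lemma \ref{L1} does not concern this region.

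For $r\ge\rho+\epsilon_0$, $R$ is bounded below. A ray with large $\chi$ must therefore turn at some radius $r_4<1+2\epsilon_0$ and return to $r_s$. In particular $E<E_c$.

We have $R(0)\le0$, $R\ge0$ between the zeros of $\Delta$, and $R<0$ just below $r_4$. Hence $R$ has real roots $r_1<0\le r_2\le r_3<r_4$. Their sum is zero, and both zeros of $\Delta$ lie in $[r_2,r_3]$. We put
\begin{equation}
\xi=r-r_4,\quad h=r_4-r_3,\quad b=r_4-r_2,\quad q=P(r_4)=\sqrt{\Delta(r_4)},\quad L=1+\log(b/h).
\end{equation}
Then $h\le q\le b\lesssim1$, $Lh\le b$, and $R=E^2\xi(\xi+h)(\xi+b)(r-r_1)$.

{\it The basic integrals.} Let $v=r^2-r_4^2$ and $I_n=\fp\int v^nR^{-3/2}|dr|$, summed over both legs. On a leg of length $\xi_1$, the finite part is
\begin{equation}
\fp\int_0^{\xi_1}\xi^{-3/2}F\,d\xi=-2\xi_1^{-1/2}F(\xi_1)+2\int_0^{\xi_1}\xi^{-1/2}F'\,d\xi . \label{fp}
\end{equation}
Splitting the integrals at $\xi=h$ and $\xi=b$, we find
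\begin{equation}
\tau_r\asymp Lb^{-1/2},\qquad -I_0\asymp h^{-2}b^{-3/2},\qquad I_1\asymp h^{-1}b^{-3/2},\qquad I_2\asymp Lb^{-3/2}. \label{sizes}
\end{equation}
Regard these integrals as functions of independent variables $(h,b,E,r_1,r_4)$. The operators $h\,\partial/\partial h$ and $b\,\partial/\partial b$, and the derivatives in the other three variables, multiply the integrands by bounded factors and add bounded endpoint terms. They therefore preserve the upper bounds in Eq.~(\ref{sizes}). In $\tau_r$ and $I_2$, the first operator inserts a factor $h/(\xi+h)$, which removes the logarithm:
\begin{equation}
-h\frac{\partial\tau_r}{\partial h}=\frac12\int\frac{h\,d\tau}{\xi+h}\asymp b^{-1/2},\qquad
\left|h\frac{\partial I_2}{\partial h}\right|\lesssim b^{-3/2}. \label{nolog}
\end{equation}
Where $\Gamma=0$ we have $\chi\asymp Lb^{-1/2}$, and so $I_1\gtrsim1/h\gtrsim\chi^2$.

Under any variation $\partial$ of $(E,c)$,
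\begin{equation}
\partial\tau_r=-\fp\int\frac{P\,\partial P}{R^{3/2}}|dr|,\qquad
\partial\Lambda_r=-a\;\fp\int\frac{\partial P}{R^{3/2}}|dr| . \label{var}
\end{equation}
We use two variations, both at fixed phases and without imposing $\Gamma=0$. The first is the derivative in $E$ at fixed $c$, written as a subscript, for which $P_E=u=u_4+v$ with $u_4=u(r_4)$. The second is
\begin{equation}
X=\frac{\partial}{\partial E}+\frac{u_4}{a\nu_+^2}\frac{\partial}{\partial c},\qquad XP=v .
\end{equation}
Under both, $\tau_\vartheta$ and $\Lambda_\vartheta$ vary by $O(\chi)$.

{\it Solving $\Gamma=0$.} Since $(\sqrt\Delta)'\ge1$, we have $q-\sqrt{\Delta(r_3)}\ge h$. Also $q+\sqrt{\Delta(r_3)}\ge P(r_4)-P(r_3)\ge2Eh$. Adding these gives $q\ge(\frac12+E)h\ge[\frac32-o(1)]Eh$. For $\xi\le\epsilon_0$ it follows that
\begin{equation}
\frac{P'}{P}\le\frac{2Er}{q+2E\xi}\le\frac{4/3+o(1)}{\xi+h}.
\end{equation}
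On this range $u'/u\le2=o(1)/(\xi+h)$. Because $4/3<3/2$, the function $F=Pu\,(R/\xi)^{-3/2}$ satisfies $F'/F\le-1/[7(\xi+h)]$ there, provided $\epsilon_0$ is small enough. We fix such an $\epsilon_0$. The range $\xi>\epsilon_0$ contributes $O(1)$ to Eq.~(\ref{fp}). Hence, at any zero of $\Gamma$,
\begin{equation}
\Gamma_E\gtrsim q\,h^{-2}b^{-3/2}>0 . \label{GE}
\end{equation}
Moreover $\Gamma\to+\infty$ as $E\to E_c^-$, while $\Gamma<0$ at a fixed distance below $E_c$ when $\chi$ is large. So the zero exists, is unique and is regular.

{\it The size of $t$.} Inserting $P=q+Ev$ in Eq.~(\ref{var}), we get
\begin{gather}
\Lambda_E=-a(u_4I_0+I_1)+O(\chi)\asymp h^{-2}b^{-3/2},\\
\beta\equiv\frac1\omega=\frac{\Gamma_E}{\Lambda_E}=\frac qa-\beta_1,\qquad
\beta_1=\frac{E(u_4I_1+I_2)+O(\chi)}{\Lambda_E}\asymp h . \label{beta}
\end{gather}
By Eq.~(\ref{GE}), $\beta\asymp q$. Hence $A$ is positive and $A\asymp1/q$. For $a=1$ we have $\Lambda_r\ge\int_{r_4}^\infty dr/\Delta=1/q$, which completes the proof of Lemma \ref{L2}.

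On $\Gamma=0$ we have $\partial_c\Lambda=(a\nu_+^2/u_4)(X\Lambda-\omega X\Gamma)$. Equation (\ref{At}) becomes
\begin{gather}
t=\frac{\nu_+}{c+\beta}\left\{\frac{a\nu_+^2}{u_4}B+c\beta\left[H(\psi_s)-H(\psi_o)\right]\right\}, \label{tB}\\
B=\beta X\Lambda-X\Gamma=EI_2+\left(X\tau_\vartheta+\frac qaX\Lambda_\vartheta\right)+\beta_1\left(aI_1-X\Lambda_\vartheta\right). \label{B}
\end{gather}
The product $\beta H$ is affine in $\beta$, with smooth bounded coefficients.

We estimate the three terms of $B$. The last is positive and $\asymp b^{-3/2}$. By Eq.~(\ref{Y}), each half oscillation contributes to the middle term the amount
\begin{equation}
\fp\int\frac{(\Pi-q)\,X\Pi}{Y^{3/2}}\,dy=E\;\fp\int\frac{(r_4^2+y^2)^2}{Y^{3/2}}\,dy .
\end{equation}
By Eq.~(\ref{polar}), the middle term is therefore at least $-2\tau/(3E)-O(1)$. For the first term, $(r-r_1)(r-r_2)\le(r+r_4)^2$ and Eq.~(\ref{nolog}) give
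\begin{equation}
E^2I_2\ge\int\frac{\xi\,d\tau}{\xi+h}=\tau\left[1-O(1/L)\right].
\end{equation}
We also have $I_2\asymp\tau/b$. When $\chi$ is large, either $L$ is large or $b$ is small, and in both cases $E^2I_2\ge5\tau/6$. We conclude that
\begin{equation}
t\asymp B\asymp Lb^{-3/2}\asymp\chi/b . \label{tsize}
\end{equation}
This proves the first bound in Eq.~(\ref{est}).

{\it The derivatives of $t$.} We may assume $a<1$, so that $r_2<r_3$. The bounds extend to $a=1$ because $t$ is smooth in $a$.

A root moves according to $\partial r_i=-2P\,\partial P/R'$, evaluated at $r_i$. For $i=2,3$ we have $|P(r_i)|=\sqrt{\Delta(r_i)}\le r_3-r_2$. Treating $h\le b/2$ and $h>b/2$ separately, we also get $|P(r_3)|/(r_3-r_2)\le2q/b$. Since the roots sum to zero, it follows for all four that
\begin{equation}
|(r_i)_E|\lesssim\frac{q}{hb},\qquad |Xr_i|\lesssim1 . \label{roots}
\end{equation}

Now let $\partial$ be one of $\partial_o,\partial_s,\partial_c$, taken on $\Gamma=0$, and define
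\begin{equation}
\varrho=\frac{|\partial h|}{h}+L\left(\frac{|\partial b|}{b}+|\partial E|+|\partial c|+\sum_i|\partial r_i|\right).
\end{equation}
By Eqs.~(\ref{sizes}) and (\ref{nolog}), $I_0$ and $I_1$ have logarithmic derivatives $O(\varrho)$, and $\partial I_2=O(b^{-3/2}\varrho)$. The angular terms in Eqs.~(\ref{beta}) and (\ref{B}) have derivatives $O(1+\chi\varrho/L)$, and $\partial q=O(\varrho/L)$. Inserting these bounds in Eqs.~(\ref{beta})--(\ref{B}), we obtain $|\partial t|\lesssim b^{-3/2}\varrho+1$, that is,
\begin{equation}
|\partial\log t|\lesssim\varrho/L+1/\chi . \label{dlog}
\end{equation}

For $\partial_o$ and $\partial_s$ we have $|\partial E|\asymp1/\Gamma_E$. Equations (\ref{GE}) and (\ref{roots}) give $|\partial E|,|\partial r_i|\lesssim hb^{1/2}$. Thus $\varrho\lesssim b^{1/2}$, and $\varrho/L\lesssim1/\chi$. This is the second bound in Eq.~(\ref{est}).

The derivative $\partial_c$ is a bounded multiple of $X-(X\Gamma/\Gamma_E)\,\partial/\partial E$, and $|X\Gamma|\lesssim(q/h+L)\,b^{-3/2}$. Hence
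\begin{equation}
|\partial_cE|,\ |\partial_cr_i|\lesssim1+(q+Lh)/b\lesssim1 .
\end{equation}
To bound $\partial_ch$ we use the constraint itself. Since $\partial_c\tau_r=\partial_c\tau_\vartheta=O(\chi)$, Eq.~(\ref{nolog}) gives $b^{-1/2}|\partial_ch|/h\lesssim\chi/b$. Therefore $\varrho\lesssim L/b$. By Eqs.~(\ref{dlog}) and (\ref{tsize}), $|\partial_c\log t|\lesssim1/b\asymp t/\chi$. This is the third bound in Eq.~(\ref{est}), and it completes the proof of Lemma \ref{L1}.

\end{document}
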